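\documentclass[final,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\cn}{cn}

\begin{document}
\begin{frontmatter}

\title{Nonlinear localized states beyond the band edge in long diatomic chains: sharp radius of convergence and continuation into the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic orbits that bifurcate from the lowest optical mode of a diatomic chain of $2n$ masses with cubic on-site or interaction nonlinearity. Their expansion in the amplitude $\epsilon$ was known to converge for small $n\epsilon^2$ and was expected to fail at the band edge. We prove that it converges well past the band edge, and we determine the crossing amplitude. For the on-site model with stiffnesses $k_1<k_2$ and generic boundary springs, the radius of convergence $r_n$ satisfies $nr_n^2\to 4\pi^2k_1k_2/(3(k_2-k_1))$, and the frequency leaves the band at $\epsilon/r_n\to\sech(\pi/2)$. We then continue the branch to a depth in the gap that does not depend on $n$, and prove that its states become exponentially localized. Generic boundary springs produce a breather whose crest stays at an explicit position near the middle of the chain. A boundary spring tuned to the band edge produces a purely nonlinear edge state. The chain is not assumed to be symmetric.

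\medskip
\noindent\textbf{Keywords}: Diatomic chain, Discrete breathers, Nonlinear edge states, Radius of convergence, Elliptic functions, Continuation
\end{abstract}

\end{frontmatter}

\section{Introduction}

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices \cite{FW}. On infinite lattices they can be constructed from the uncoupled limit \cite{MA}. Near a band edge they can also be obtained by centre manifold reduction \cite{James,JN,JSC} or from a nonlinear Schr\"odinger (NLS) ground state \cite{BPP}. A finite lattice has isolated normal modes, each of which can be continued in amplitude when resonances are absent \cite{FIK}. With periodic boundary conditions, localization sets in through a secondary bifurcation of the band edge wave \cite{Flach}. In a chain with two ends, computations show that a normal mode can itself leave the band and turn into a breather \cite{RLR,SX1}.

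Song and Xu began the analysis of this last mechanism. For a diatomic chain of $2n$ masses with stiffnesses $k_1<k_2$ and an on-site cubic force, their main theorem in \cite{SX1} states that the amplitude expansion of the lowest optical mode converges when
\begin{equation}\label{eq:old}
n\epsilon^2<\frac{1}{40}\,\frac{k_1k_2}{k_2-k_1}.
\end{equation}
The linear theory was developed further in \cite{SX2}. In \cite[Theorem 3.3]{SX3} they obtained convergence for small $n\epsilon^2$ with Fermi--Pasta--Ulam--Tsingou (FPUT) nonlinearity, both for generic boundary springs and for a spring within $o(n^{-4})$ of $2k_2$. As \cite[Remark 3.4]{SX3} points out, this does not show that the frequency leaves the band or that a localized state is reached. Both \cite{SX1} and \cite{SX3} expect the series to stop converging at the band edge.

Here we settle these questions for long chains. We treat on-site and FPUT forces together, and the tuned spring only needs to be within $o(n^{-1})$ of $2k_2$.
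\begin{itemize}
\item The series converges past the band edge, and its sum has an explicit limit (Theorem~\ref{thm:series}). In the setting of \eqref{eq:old}, the constant $1/40$ can be replaced by any number below $4\pi^2/3\approx13.16$. The band edge is crossed at $(4\pi^2/3)\sech^2(\pi/2)\approx2.09$.
\item The branch reaches a depth in the gap that is independent of $n$. There it consists of exponentially localized breathers or edge states whose width is independent of $n$ (Theorem~\ref{thm:gap}).
\item For the on-site force the constant $4\pi^2/3$ is optimal (Theorem~\ref{thm:sharp}).
\end{itemize}

Several ingredients are known. The limiting profile is the cnoidal NLS state in a box \cite{CCR}. Eliminating higher harmonics and treating the site index as an evolution variable are ideas from \cite{James,JSC,BPP}, where the $\sech$ shape of small breathers on infinite lattices is also found. Two further observations drive the proofs. The first is that the squared amplitude is asymptotically a Koebe function of the elliptic nome. The second concerns the translation mode of a narrow breather. In an asymmetric chain this mode cannot be removed by symmetry, and the exponentially weak forces from the ends compete with lattice pinning. We avoid estimating either force by comparing the state with its own mirror image.

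Section~\ref{sec:linear} describes the linear chain, and Section~\ref{sec:slow} estimates slowly varying states. Section~\ref{sec:series} adds the nonlinearity and follows the expansion across the band edge. Section~\ref{sec:gap} continues the branch into the gap and proves that the radius is sharp. Three calculations are placed in the appendices.

\section{The linear diatomic chain at the lower edge of the optical band}
\label{sec:linear}

Let $N=2n$ and $q_0=q_{N+1}=0$. Bond $b$ joins the sites $b$ and $b+1$. The linear chain is
\[
\ddot q_i=(\mathcal Lq)_i=c_{i-1}(q_{i-1}-q_i)+c_i(q_{i+1}-q_i),\qquad 1\le i\le N,
\]
where $c_0=k_{3,1}$, $c_N=k_{3,2}$, and the other $c_b$ equal $k_1$ for odd $b$ and $k_2$ for even $b$. The bands of squared frequencies are $[0,2k_1]$ and $[2k_2,2k_1+2k_2]$. We assume $0<k_1<k_2$ and $0\le k_{3,1},k_{3,2}\le16k_2$, with $k_{3,1}\ne2k_2$ fixed. There are two cases.
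\begin{itemize}
\item \textbf{Generic case (M):} $k_{3,2}\neq2k_2$ is fixed. We put $\Lambda=2n$, $\varrho_n=0$ and $I=[0,1]$.
\item \textbf{Special case (E):} $\varrho_n:=n|k_{3,2}-2k_2|\to0$. We put $\Lambda=4n$ and $I=[0,\frac12]$.
\end{itemize}
Throughout, $n$ is large, and the constants in $C$ and $O(\cdot)$ do not depend on $n$. We write
\[
d=\frac{2k_1k_2}{k_2-k_1},\qquad x_i=\frac i\Lambda,\qquad e_n=\frac1n+\varrho_n .
\]

Let $\sigma$ be the diagonal matrix with $\sigma_{2j-1}=\sigma_{2j}=(-1)^j$. Direct calculation gives $-\sigma\mathcal L\sigma=2k_2+H$, where
\begin{equation}\label{eq:H}
(H\psi)_i=J_{i-1}-J_i,\qquad J_b=J_b(\psi)=\beta_b(\psi_{b+1}-\psi_b),\qquad \psi_0=\psi_{N+1}=0 .
\end{equation}
Here $\beta_0=k_{3,1}-2k_2$, $\beta_N=k_{3,2}-2k_2$, and the other $\beta_b$ equal $k_1$ for odd $b$ and $-k_2$ for even $b$. We call $J_b$ the flux. Put $s_i=\sum_{b=0}^{i-1}1/\beta_b$, with $1/s_{N+1}=0$ if $\beta_N=0$. A bar denotes the bond average, $\bar\psi_b=(\psi_b+\psi_{b+1})/2$. As long as all the sites involved lie in $[1,N]$,
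\begin{equation}\label{eq:s}
s_i=\frac id+O(1),\qquad \bar s_{b+1}-\bar s_b=\frac1d,\qquad s_i+s_{2b+1-i}=2\bar s_b .
\end{equation}

Let $g$ be the Green function of $-\partial_x^2$ on $I$ with a Dirichlet condition at $0$. At the right end the condition is Dirichlet in case (M) and Neumann in case (E).

\begin{lemma}\label{lem:linear}
(1) $H$ is invertible, and $G_n=d\Lambda^{-2}H^{-1}$ has entries $\Lambda^{-1}[g(x_i,x_j)+O(e_n)]$.

(2) If $\psi^n=G_nF^n+o(1)$ in the maximum norm and $\|F^n\|_\infty$ is bounded, then along a subsequence $\max_i|\psi^n_i-\psi(x_i)|\to0$ for some $\psi\in C(I)$.

(3) The least positive eigenvalue of $H$ is simple and equals $\lambda=d\pi^2\Lambda^{-2}(1+O(e_n))$. Its eigenvector $u$, with $|u|^2=n$ and a suitable sign, satisfies $u_i=\sin\pi x_i+O(e_n)$.
\end{lemma}

\begin{proof}
Consider the symmetric matrix with entries $s_i(1-s_j/s_{N+1})$ for $i\le j$. Its $j$-th column has flux $1-s_j/s_{N+1}$ on the bonds $b<j$ and flux $-s_j/s_{N+1}$ on the bonds $b\ge j$. By \eqref{eq:H} this matrix is $H^{-1}$. The ratio $s_j/s_{N+1}$ is $x_j+O(1/n)$ in case (M) and $O(\varrho_n)$ in case (E), which gives (1). Part (2) is the Arzel\`a--Ascoli theorem for the uniformly Lipschitz functions $\Lambda^{-1}\sum_jg(\cdot,x_j)F^n_j$.

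For (3), identify vectors with step functions on $I$. Then $G_n$ is a symmetric integral operator whose kernel is within $O(e_n)$ of $g$. The operator with kernel $g$ has the simple, isolated largest eigenvalue $\pi^{-2}$, with eigenfunction $\sin\pi x$. This proves (3) with the error measured in $L^2$. The identity $u=d^{-1}\Lambda^2\lambda G_nu$ makes the error uniform.
\end{proof}

Thus $u^{(1)}=\sigma u$ is the lowest optical eigenstate, and its frequency is $\omega^{(1)}=\sqrt{2k_2+\lambda}$.

\section{Estimates for slowly varying states}
\label{sec:slow}

The absolute row sums of $2k_2+H$ are at most $2k_1+16k_2<18k_2$. We can therefore fix $\eta,\delta_1>0$ and $\theta\in(0,1)$ with
\begin{equation}\label{eq:theta}
e^\eta(2k_1+16k_2)\le9\theta(2k_2-\delta_1).
\end{equation}
A weight $h$ is \emph{admissible} if $0<h_{i\pm1}\le e^\eta h_i$, and we write $\|\psi\|_h=\max_i|\psi_i|/h_i$. For $h_i=e^{\eta|i-b-1/2|}$ this norm is denoted by $\|\psi\|_{[b]}$. We also put $\rho_b=|\bar\psi_b|+|J_b|$.

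\begin{definition}
A vector $\psi$ is \emph{$\nu$-slow} if $\|H\psi\|_{[b]}\le\nu\|\psi\|_{[b]}$ for $1\le b<N$.
\end{definition}

The errors in the next lemma are relative to the local size of $\psi$, so they remain useful in exponentially small tails.

\begin{lemma}\label{lem:slow}
Let $\psi$ be $\nu$-slow, with $\nu$ sufficiently small.

(1) For $1\le b<N$ we have $\|\psi\|_{[b]}\le C\rho_b$ and $|\psi_i-\bar\psi_b-J_b(s_i-\bar s_b)|\le C\nu\rho_be^{\eta|i-b|}$.

(2) We have $\rho_1\le C|J_1|$, and $\psi_i=J_1(s_i+O(\nu))$ for bounded $i$. In case (M), also $\rho_{N-1}\le C|J_{N-1}|$, and $\psi_i=J_{N-1}(s_i-s_{N+1}+O(\nu))$ for bounded $N-i$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:H} twice gives
\begin{equation}\label{eq:cauchy}
\psi_i=\bar\psi_b+J_b(s_i-\bar s_b)-\sum_{b<j<i}(s_i-s_j)(H\psi)_j-\sum_{i<j\le b}(s_j-s_i)(H\psi)_j .
\end{equation}
Since $|s_i-s_j|\le C|i-j|$ and $\sum_kke^{-\eta k}<\infty$, the two sums have $\|\cdot\|_{[b]}$ norm at most $C\|H\psi\|_{[b]}$. Hence $\|\psi\|_{[b]}\le C\rho_b+C\nu\|\psi\|_{[b]}$, and (1) follows.

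Next, $\psi_1=J_0s_1$ and $J_0=J_1+O(\nu\rho_1)$, so $\bar\psi_1=J_1\bar s_1+O(\nu\rho_1)$. With (1) this proves (2) at the left end. At the right end use $\psi_N=J_N(s_N-s_{N+1})$.
\end{proof}

In case (M) we define
\begin{equation}\label{eq:bstar}
b_*=n+\frac{k_1k_2}{k_2-k_1}\Big(\frac1{k_{3,2}-2k_2}-\frac1{k_{3,1}-2k_2}\Big).
\end{equation}
Let $b_-$ and $b_+$ be the nearest integers strictly below and strictly above $b_*$. By \eqref{eq:s},
\[
D_b:=s_{N+1}-2\bar s_b=2(b_*-b)/d .
\]
The numbers $D_{b_-}>0>D_{b_+}$ do not depend on $n$. If $b\in\{b_-,b_+\}$ and $b\le n$, then Lemma~\ref{lem:slow}(2) gives
\begin{equation}\label{eq:ends}
\psi_i=J_1(s_i+O(\nu)),\qquad \psi_{2b+1-i}=-J_{N-1}(s_i+D_b+O(\nu)),\qquad i=1,2 .
\end{equation}
Reversing the chain exchanges $b_-$ with $b_+$ and changes the sign of the flux. So the assumption $b\le n$ costs no generality.

\begin{lemma}\label{lem:crest}
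In case (M), $J_{b_-}(u)>0>J_{b_+}(u)$.
\end{lemma}

\begin{proof}
Let $b\in\{b_-,b_+\}$ with $b\le n$, and put $u^*_i=u_{2b+1-i}$. The vectors $u$ and $u^*$ solve the same three-term recurrence for $1<i<2b$. Hence $\beta_c(u_cu^*_{c+1}-u_{c+1}u^*_c)$ has the same value at $c=b$ and at $c=1$. Since $u$ is $\lambda$-slow, \eqref{eq:ends} turns this into
\[
2\bar u_bJ_b=-J_1J_{N-1}(D_b+O(\lambda)).
\]
From $u=\lambda H^{-1}u$ and the column fluxes of $H^{-1}$, both $J_1$ and $-J_{N-1}$ equal $\lambda N(1/\pi+o(1))$. Also $\bar u_b\to1$. So $J_b$ has the sign of $D_b$.
\end{proof}

\section{Convergence of the amplitude expansion across the band edge}
\label{sec:series}

We now consider
\begin{equation}\label{eq:model}
\ddot q_i=(\mathcal Lq)_i+\gamma_0q_i^3+\gamma_1\big[(q_i-q_{i-1})^3+(q_i-q_{i+1})^3\big],\qquad \gamma:=\gamma_0+8\gamma_1>0 .
\end{equation}
The models of \cite{SX1} and \cite{SX3} are $(\gamma_0,\gamma_1)=(1,0)$ and $(0,1)$. With $\tau=\omega t$ and $q(t)=Q(\tau)=\sigma P(\tau)$, equation \eqref{eq:model} reads
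\begin{equation}\label{eq:P}
\omega^2P''+(2k_2+H)P=\mathcal N(P).
\end{equation}
Each $\mathcal N_i$ is a cubic form in $P_{i-1},P_i,P_{i+1}$, and $\mathcal N_i(c,c,c)=\gamma c^3$ for $1<i<N$. The interior equations are invariant under reflection in any bond.

Let $\mathcal A$ be the Banach space of series $\sum_{l\text{ odd}}p_l\cos l\tau$ with norm $|p|=\sum|p_l|$. The norm of a triple product is at most the product of the norms. All solutions below lie in $\mathcal A^N$. We write
\begin{equation}\label{eq:split}
P=v\cos\tau+w,\qquad \omega^2=2k_2-\delta,\qquad (v,u)=2\epsilon\sqrt n,
\end{equation}
where $w=\sum_{l\ge3}w^{[l]}\cos l\tau$. The last identity defines the amplitude $\epsilon$ exactly as in \cite{SX1,SX3}. The expansions studied there are the Taylor series of the bifurcating family,
\begin{equation}\label{eq:series}
\omega=\sum_{j\ge0}\epsilon^{2j}\omega^{\langle2j\rangle},\qquad Q=\sum_{j\ge0}\epsilon^{2j+1}Q^{\langle2j\rangle},\qquad \omega^{\langle0\rangle}=\omega^{(1)},\quad Q^{\langle0\rangle}=\frac{2u^{(1)}}{|u^{(1)}|}\cos\tau .
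\end{equation}
Let $r_n$ be the radius of the largest disc on which both series converge, the second one in $L^2$.

\subsection{Elimination of the higher harmonics}

Let $\Pi_l$ extract the coefficient of $\cos l\tau$. Then \eqref{eq:P} is equivalent to $(H+\delta)v=\Pi_1\mathcal N(P)$ together with
\begin{equation}\label{eq:high}
w^{[l]}=\frac{(2k_2+H)w^{[l]}-\Pi_l\mathcal N(P)}{l^2\omega^2},\qquad l=3,5,\dots
\end{equation}
These equations imply $\sum_ll^2|w_i^{[l]}|<\infty$, so their solutions are classical.

\begin{lemma}\label{lem:reduce}
There is $\alpha_0>0$ such that, for complex $\|v\|_\infty<\alpha_0$ and $|\delta|<\delta_1$, the system \eqref{eq:high} has exactly one solution with $\|w\|_\infty\le\alpha_0$. It is holomorphic in $(v,\delta)$ and odd in $v$. The remaining equation is
\begin{equation}\label{eq:reduced}
\mathcal F(v,\delta):=(H+\delta)v-\tfrac34\mathcal N(v)-\mathcal R(v,\delta)=0,
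\end{equation}
and, uniformly in admissible weights $h$,
\[
\|w\|_h\le C\|v\|_\infty^2\|v\|_h,\qquad \|\mathcal R\|_h\le C\|v\|_\infty^4\|v\|_h,\qquad \|D_v\mathcal R\,\psi\|_h\le C\|v\|_\infty^4\|\psi\|_h .
\]
In particular, every solution $v$ of \eqref{eq:reduced} is $\nu$-slow with $\nu=C(|\delta|+\|v\|_\infty^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, the linear part of the right side of \eqref{eq:high} has norm at most $\theta$ in every admissible norm. For small $\alpha_0$ the right side is therefore a contraction of the ball $\|w\|_\infty\le\alpha_0$, holomorphic in the parameters. Oddness follows from uniqueness. The fixed point satisfies
\[
(1-\theta)\|w\|_h\le C\|P\|_\infty^2(\|v\|_h+\|w\|_h).
\]
Taking first $h=1$ and then a general $h$ gives the bound on $w$. Differentiating \eqref{eq:high} gives $\|D_vw\,\psi\|_h\le C\|v\|^2_\infty\|\psi\|_h$ in the same way. The other bounds follow from $\mathcal R=\Pi_1[\mathcal N(v\cos\tau+w)-\mathcal N(v\cos\tau)]$.
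\end{proof}

\subsection{The long-chain limit of the expansion}

Define
\begin{equation}\label{eq:epsn}
a=\sqrt{\frac{8d}{3\gamma}},\qquad \epsilon_n=\frac{\pi a\sqrt n}{\Lambda},\qquad\text{so that}\qquad
n\epsilon_n^2=\frac{k_1k_2}{\gamma(k_2-k_1)}\times\begin{cases}4\pi^2/3&\text{in case (M)},\\ \pi^2/3&\text{in case (E)}.\end{cases}
\end{equation}
The Koebe map $z=4\mathfrak q/(1+\mathfrak q)^2$ takes the disc $|\mathfrak q|<1$ conformally onto $\mathbb C\setminus[1,\infty)$. The following functions are therefore holomorphic in $z$ on this slit plane:
\begin{align}
f_z(x)&=\sum_{j\ge0}\frac{(-\mathfrak q)^j(1+\mathfrak q)}{1+\mathfrak q^{2j+1}}\sin(2j+1)\pi x,\label{eq:f}\\
\mu(z)&=\pi^2\Big[16\mathfrak q\Big(\sum_{j\ge0}\mathfrak q^{j(j+1)}\Big)^4-\Big(\sum_{j\in\mathbb Z}(-\mathfrak q)^{j^2}\Big)^4\Big].\label{eq:mu}
\end{align}

\begin{theorem}\label{thm:series}
Assume (M) or (E), and let $\mathcal K\subset\mathbb C\setminus[1,\infty)$ be compact. For large $n$, the family \eqref{eq:series} extends holomorphically, with values in $\mathcal A^N\times\mathbb C$, to all $\epsilon$ with $z=\epsilon^2/\epsilon_n^2\in\mathcal K$. Uniformly for these $\epsilon$,
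\begin{equation}\label{eq:limit}
\omega^2=2k_2-\frac d{\Lambda^2}\big[\mu(z)+O(e_n)\big],\qquad Q_i(\tau)=\frac{2\epsilon}{\sqrt n}\,\sigma_i\big[f_z(x_i)\cos\tau+O(e_n)\big].
\end{equation}
Consequently:

(1) $\liminf_{n\to\infty}r_n/\epsilon_n\ge1$.

(2) Fix $z_0$ with $\sech^2(\pi/2)<z_0<1$. For large $n$ the frequency is strictly decreasing on $0\le z\le z_0$, and it crosses the band edge at $\epsilon=\epsilon_n[\sech(\pi/2)+O(e_n)]$.
\end{theorem}

The proof uses the following description of the limit problem, which is established in \ref{app:limit}.

\begin{lemma}\label{lem:limit}
Let $z\in\mathbb C\setminus[1,\infty)$.

(1) The function $f=f_z$ is even about $x=\frac12$ and satisfies
\[
-f''+\mu(z)f=8\pi^2zf^3,\qquad f(0)=f(1)=0,\qquad 2\int_0^1f\sin\pi x\,dx=1 .
\]

(2) Suppose that $\dot\mu\in\mathbb C$ and
\[
-\psi''+(\mu(z)-24\pi^2zf_z^2)\psi+\dot\mu f_z=0,\qquad \psi(0)=\psi(1)=0,\qquad\int_0^1\psi\sin\pi x\,dx=0 .
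\]
Then $\psi=0$ and $\dot\mu=0$.

(3) For $0<z<1$, let $m$ be the elliptic parameter with nome $\mathfrak q$, and let $K=K(m)$ be the complete elliptic integral. Then
\[
\phi_z(x):=2\pi\sqrt z\,f_z(x)=2K\sqrt m\,\cn\big(2K(x-\tfrac12)\,\big|\,m\big),\qquad \mu(z)=4K^2(2m-1).
\]
Moreover $\mu'>0$ on $[0,1)$, $\mu(z)\to\infty$ as $z\uparrow1$, and $\mu(\sech^2(\pi/2))=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Enlarge $\mathcal K$ so that it is the image of a closed disc $|\mathfrak q|\le\mathfrak q_0<1$ and contains the original set in its interior. Put $v=cf$ and $\delta=d\hat\mu/\Lambda^2$, where $c=2\epsilon/\sqrt n$, so that $c^2=4\pi^2a^2z/\Lambda^2$. Equations \eqref{eq:reduced} and \eqref{eq:split} become $\mathcal G_n=0$, where
\[
\mathcal G_n(f,\hat\mu;z)=\Big(f-G_n\big[-\hat\mu f+8\pi^2z\gamma^{-1}\mathcal N(f)+\mathcal R_n\big],\ \frac{(f,u)}n-1\Big),\qquad \mathcal R_n=\frac{\Lambda^2}{dc}\mathcal R(cf,\delta).
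\]
Since $\mathcal R$ is odd in $v$, the term $\mathcal R_n$ is holomorphic in $z$. On bounded sets it is $O(n^{-2})$, and so are its derivatives by Cauchy's estimates. We use the maximum norm, in which $G_n$ is uniformly bounded. The second derivatives of $\mathcal G_n$ are thus uniformly bounded on bounded sets.

Consider the point $Y_n(z)=((f_z(x_i))_i,\mu(z))$. There $\gamma^{-1}\mathcal N(f)_i=f_z(x_i)^3+O(1/n)$, except at the two end sites, which contribute $O(1/n)$ after $G_n$ is applied. Lemmas~\ref{lem:linear} and \ref{lem:limit}(1) give $\mathcal G_n(Y_n(z);z)=O(e_n)$.

We claim that the derivative $D\mathcal G_n$ with respect to $(f,\hat\mu)$ at $Y_n(z)$ has an inverse bounded uniformly in $z\in\mathcal K$ and large $n$. Otherwise, along a subsequence, there are $z_n\to z$ and $(\psi^n,\dot\mu_n)$ of norm one with $D\mathcal G_n(\psi^n,\dot\mu_n)\to0$. By Lemma~\ref{lem:linear}(2), a further subsequence converges uniformly to a pair $(\psi,\dot\mu)$ of norm one. Passing to the limit in the Riemann sums gives
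\[
\psi(x)=\int_Ig(x,x')\big[(24\pi^2zf_z^2-\mu(z))\psi-\dot\mu f_z\big](x')\,dx',\qquad \int_I\psi\sin\pi x\,dx=0 .
\]
In case (E) we extend $\psi$ evenly about $\frac12$. In both cases Lemma~\ref{lem:limit}(2) is contradicted, which proves the claim.

The contraction principle now shows that $\mathcal G_n$ has exactly one zero $(f^n(z),\mu_n(z))$ in a ball about $Y_n(z)$ whose radius is independent of $n$ and $z$. This zero lies within $O(e_n)$ of $Y_n(z)$. It is holomorphic in $z$ by the implicit function theorem. By uniqueness it is real for real $z$ and equals $(u,-\Lambda^2\lambda/d)$ at $z=0$. So it is the family \eqref{eq:series}. Since $w/c=O(n^{-2})$, we obtain \eqref{eq:limit}.

Taking $\mathcal K=\{|z|\le z_0\}$ with $z_0\uparrow1$ gives (1). Cauchy's estimates give $\mu_n'\to\mu'$ uniformly on $[0,z_0]$, so (2) follows from Lemma~\ref{lem:limit}(3).
\end{proof}

\begin{remark}
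The coefficient of $\sin3\pi x$ in \eqref{eq:f} is $-z/4+O(z^2)$. In case (M) with $\gamma=1$ we have $-z/4=-3(k_2-k_1)n\epsilon^2/(16\pi^2k_1k_2)$. This agrees with the leading correction $\epsilon^2c_{2,1,3}$ computed in \cite{SX1}.
\end{remark}

\section{Emergence of localized states at a fixed depth in the band gap}
\label{sec:gap}

Theorem~\ref{thm:series} covers frequencies within $O(n^{-2})$ of the band edge, where the state is still spread over a fixed fraction of the chain. We now go beyond this range. Given $\kappa_0>0$, consider the real solutions $(P,\omega)$ of \eqref{eq:P} with $P\ne0$, $\omega>0$ and $\omega^2\ge2k_2-d\kappa_0^2$. Let $\mathcal C_n$ be the connected component of this set that contains the family \eqref{eq:series} for small $\epsilon>0$.

\begin{theorem}\label{thm:gap}
Assume (M) or (E). There are positive constants $R,\kappa_0,C$, independent of $n$, such that the following holds for all large $n$.

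(1) $\mathcal C_n$ contains a continuous path from the linear limit to a state with $\omega^2=2k_2-d\kappa_0^2$. The part of $\mathcal C_n$ with $\omega^2\ge2k_2-dR^2/\Lambda^2$ is an arc of the family in Theorem~\ref{thm:series}.

(2) Every state in $\mathcal C_n$ with $\omega^2=2k_2-d\kappa^2$ and $R/\Lambda\le\kappa\le\kappa_0$ satisfies
\begin{equation}\label{eq:sech}
\big|Q_i(\tau)-\sigma_i\,a\kappa\sech\big(\kappa(i-\tfrac\Lambda2)\big)\cos\tau\big|\le C\kappa\,\mathcal E\,e^{-\kappa|i-\Lambda/2|/2},\qquad \mathcal E=\kappa+e^{-\kappa\Lambda/4}+\frac{\varrho_n}{\kappa n}.
\end{equation}
It is thus localized at the middle in case (M) and at the right end in case (E).

(3) In case (M), $J_{b_-}(v)>0>J_{b_+}(v)$ on all of $\mathcal C_n$.

(4) In case (E), $\mathcal C_n$ is an analytic curve parametrized by $\omega$.
\end{theorem}

By Lemma~\ref{lem:slow}(1), $J_b/d$ is the slope of the envelope to leading order. So (3) confines the crest to within one bond of the point $b_*$ in \eqref{eq:bstar}, however small the tails are at the two ends. We need three lemmas.

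\subsection{The position of the crest}

\begin{lemma}\label{lem:mirror}
In case (M), let $v\ne0$ be a real solution of \eqref{eq:reduced}. If $|\delta|+\|v\|_\infty^2$ is below a positive constant independent of $n$, then $J_{b_-}(v)\ne0$ and $J_{b_+}(v)\neq0$.
\end{lemma}

\begin{proof}
Suppose $J_b=0$ with $b\in\{b_-,b_+\}$ and $b\le n$. Let $\nu=C(|\delta|+\|v\|_\infty^2)$ and $M=|J_1|+|J_{N-1}|$. For $1\le i\le2b$ put
\[
Z_i=P_i-P_{2b+1-i}=\zeta_i\cos\tau+Z_i^\perp,\qquad h_i=e^{\eta(|i-b-1/2|-b+1/2)},
\]
where $Z^\perp$ contains the higher harmonics. Note that $h_1=h_{2b}=1$. Both $P$ and its mirror image solve \eqref{eq:P} for $1<i<2b$. At these sites, therefore,
\[
|\omega^2Z_i''+((2k_2+H)Z)_i|\le C\nu\max_{|j-i|\le1}|Z_j| .
\]
Since $J_b=0$, we have $\zeta_b=\zeta_{b+1}=0$. Formula \eqref{eq:cauchy} uses only the interior rows, so it gives $\|\zeta\|_h\le C\nu\|Z\|_h$. From \eqref{eq:high} and $|Z^\perp_{2b}|=|Z_1^\perp|$ we get
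\[
\|Z^\perp\|_h\le|Z_1^\perp|+\theta\|Z^\perp\|_h+C\nu\|Z\|_h .
\]
For small $\nu$ these two bounds yield
\[
\|Z\|_h\le C|Z_1^\perp|\le C(|w_1|+|w_{2b}|)\le C\nu\big(\|v\|_{[1]}+\|v\|_{[N-1]}\big)\le C\nu M .
\]
Here we used Lemmas~\ref{lem:reduce} and \ref{lem:slow} and the boundedness of $N-2b$. In particular $\zeta_1,\zeta_2=O(\nu M)$. On the other hand, \eqref{eq:ends} gives
\[
\zeta_i=(J_1+J_{N-1})s_i+J_{N-1}D_b+O(\nu M),\qquad i=1,2 .
\]
Since $s_2-s_1=1/k_1$ and $D_b$ is a nonzero constant, we conclude that $M\le C\nu M$. So $M=0$, and Lemma~\ref{lem:slow} gives $v=0$, a contradiction.
\end{proof}

\subsection{The shape of the states}

Let $S(y)=\sech y$, so that $S''=S-2S^3$. The next estimate is proved in \ref{app:ode}. By reflection it also holds on $[-T,0]$.

\begin{lemma}\label{lem:ode}
Let $T$ be sufficiently large and $\alpha\in\{0,\frac12\}$. Suppose $\Psi=(\Psi_1,\Psi_2)$ is Lipschitz on $[0,T]$ and $\Psi'=(\Psi_2,(1-6S^2)\Psi_1)+\mathbf r$ almost everywhere. Then, with an absolute constant $C$,
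\[
\sup e^{\alpha y}|\Psi|\le C\big(|\Psi_2(0)|+e^{\alpha T}|\Psi_1(T)|+\sup e^{\alpha y}|\mathbf r|\big).
\]
\end{lemma}

Put $y_i=\kappa(i-n)$ in case (M) and $y_i=\kappa(i-N+1)$ in case (E). For $0<\varepsilon_0<1$, let $\Omega$ be the set of $(v,\kappa)\in\mathbb R^N\times[R/\Lambda,\kappa_0]$ such that
\begin{equation}\label{eq:tube}
\max_i\Big|\frac{v_i}{a\kappa}-S(y_i)\Big|<\varepsilon_0\qquad\text{and, in case (M),}\qquad J_{b_-}(v)>0>J_{b_+}(v).
\end{equation}
This set is bounded and relatively open. Let $\mathcal Z_n$ be the compact set of zeros of $\mathcal F(v,d\kappa^2)$ in its closure.

\begin{lemma}\label{lem:shape}
There are $\varepsilon_0$ and $C$ with the following property. For every sufficiently large $R$ and sufficiently small $\kappa_0$, and then for all large $n$, each point of $\mathcal Z_n$ satisfies
\begin{equation}\label{eq:shape}
\Big|\frac{v_i}{a\kappa}-S(y_i)\Big|\le C\mathcal Ee^{-|y_i|/2},\qquad \Big|\frac{J_b}{da\kappa^2}-S'(y_b)\Big|\le C\mathcal Ee^{-|y_b|/2},\qquad |w_i|\le C\kappa^3e^{-|y_i|/2}
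\end{equation}
for $1\le i\le N$ and $1\le b<N$. Moreover $\mathcal Z_n\subset\Omega$. In case (E), $D_v\mathcal F$ is invertible on $\mathcal Z_n$.
\end{lemma}

\begin{proof}
Let $X=(\varphi,p)$ be the piecewise linear function that takes the value
\[
X_b=(\varphi_b,p_b)=\Big(\frac{\bar v_b}{a\kappa},\frac{J_b}{da\kappa^2}\Big)
\]
at $y_b$, for $1\le b<N$. Its domain is $[-T,T]$ in case (M) and $[-T,0]$ in case (E), where $T=\kappa\Lambda/2+O(\kappa)$.

The vector $v$ is $C\kappa^2$-slow, and $\rho_b\le C\kappa|X_b|$. For $1\le b\le N-2$, Lemma~\ref{lem:slow}(1) and \eqref{eq:s} give
\[
\bar v_{b+1}-\bar v_b=J_b/d+O(\kappa^3|X_b|),\qquad v_j=a\kappa\big(\varphi_b+O(\kappa|X_b|)\big)\quad(j=b,b+1,b+2).
\]
Insert the second relation into $J_{b+1}-J_b=(\delta v-\frac34\mathcal N(v)-\mathcal R)_{b+1}$, and use $\frac34\gamma a^2=2d$ and $\|v\|_\infty\le2a\kappa$. The result is
\[
(X_{b+1}-X_b)/\kappa=(p_b,\ \varphi_b-2\varphi_b^3)+O(\kappa|X_b|).
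\]
In particular $X=X_b+O(\kappa|X_b|)$ on $[y_b,y_{b+1}]$. Hence
\begin{equation}\label{eq:planar}
X'=(p,\ \varphi-2\varphi^3)+O(\kappa|X|).
\end{equation}

By Lemma~\ref{lem:slow}(2), $|\varphi|\le C\kappa|X|$ at $y=-T$, and in case (M) also at $y=T$. Consecutive fluxes differ by $O(\kappa^3)$. In case (M) we have $J_{b_-}\ge0\ge J_{b_+}$ and $b_\pm=n+O(1)$, so $J_n=O(\kappa^3)$. In case (E) we have $J_{N-1}=-\beta_Nv_N+O(\kappa^3)$. In both cases $|p(0)|\le C\mathcal E$.

Put $\Psi=X-(S,S')$ and $B=\sup e^{|y|/2}|\Psi|$. By \eqref{eq:tube}, $|\Psi_1|\le\varepsilon_0+C\kappa$. So \eqref{eq:planar} has the form required in Lemma~\ref{lem:ode}, with $|\mathbf r|\le C(\varepsilon_0+\kappa)|\Psi|+C\kappa e^{-|y|}$. That lemma with $\alpha=\frac12$, applied on each side of $0$, gives
\[
B\le C\mathcal E+C(\varepsilon_0+\kappa)B .
\]
Fix $\varepsilon_0$ so small that the last term can be absorbed. Then $B\le C\mathcal E$, which gives the first two bounds in \eqref{eq:shape}. The third follows from Lemma~\ref{lem:reduce} with the weight $e^{-|y_i|/2}$.

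Since $\mathcal E\le\kappa_0+e^{-R/4}+4\varrho_n/R$, we can arrange $C\mathcal E<\varepsilon_0$. The flux inequalities are strict by Lemma~\ref{lem:mirror}. Thus $\mathcal Z_n\subset\Omega$.

Finally, suppose $D_v\mathcal F\,\psi=0$ in case (E). By Lemma~\ref{lem:reduce}, $\psi$ is $C\kappa^2$-slow. Build $X$ from $\psi$ in place of $v$. The calculation above now gives
\[
X'=(p,(1-6S^2)\varphi)+O((\varepsilon_0+\kappa)|X|),\qquad |p(0)|\le C\mathcal E|X(0)|,\qquad |\varphi(-T)|\le C\kappa|X(-T)| .
\]
Lemma~\ref{lem:ode} with $\alpha=0$ yields $\sup|X|\le C(\varepsilon_0+\mathcal E)\sup|X|$. For small $\varepsilon_0$ and $\mathcal E$ this forces $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\emph{Step 1: the family enters $\Omega$.} Define $z_R\in(0,1)$ by $\mu(z_R)=R^2$, and put $\varphi_R(y)=R^{-1}\phi_{z_R}(\frac12+y/R)$ for $|y|\le R/2$. This function solves $\varphi''=\varphi-2\varphi^3$, with $\varphi_R'(0)=0$ and $\varphi_R(0)^2=m/(2m-1)\to1$ as $R\to\infty$. So $\varphi_R\to S$ locally uniformly. Both functions are nonnegative and decreasing in $|y|$, so the convergence is uniform. We take $R$ so large that $\sup|\varphi_R-S|<\varepsilon_0/2$.

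By Theorem~\ref{thm:series} there is $z_R^n\to z_R$ with $\mu_n(z_R^n)=R^2$. Let $\Gamma_n$ be the arc $0<z\le z_R^n$, $\epsilon>0$. On it $v=O(1/n)$ and $\delta=O(n^{-2})$. In case (M), Lemmas~\ref{lem:crest} and \ref{lem:mirror} and continuity give $J_{b_-}>0>J_{b_+}$ on $\Gamma_n$. By \eqref{eq:limit}, the endpoint of $\Gamma_n$ lies in $\Omega$, at $\kappa=R/\Lambda$.

At this endpoint $D\mathcal G_n$ is invertible. Hence the kernel of the full derivative of $\mathcal F$ in $(v,\delta)$ is spanned by the tangent to $\Gamma_n$. The $\delta$ component of this tangent is nonzero, because $\mu_n'>0$. So $D_v\mathcal F$ is invertible there.

\emph{Step 2: $\mathcal Z_n$ has no other point with $\kappa=R/\Lambda$.} Take any sequence $v^n$ of such points with $n\to\infty$. The vectors $\phi^n=\Lambda v^n/a$ are bounded and satisfy
\[
\phi^n=G_n[-R^2\phi^n+2\gamma^{-1}\mathcal N(\phi^n)+o(1)].
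\]
By Lemma~\ref{lem:linear}(2), a subsequence converges uniformly. After even extension in case (E), its limit satisfies
\[
\phi''=R^2\phi-2\phi^3,\qquad\phi(0)=\phi(1)=0,\qquad |\phi/R-S(R(x-\tfrac12))|\le\varepsilon_0 .
\]
In particular $\phi\not\equiv0$, so $\phi'^2-R^2\phi^2+\phi^4=\phi'(0)^2>0$. Thus all zeros of $\phi$ are simple, and $|\phi|>R$ at every critical point. Since $\phi\ge-\varepsilon_0R$, it follows that $\phi>0$ on $(0,1)$.

A solution with maximum above $R$ is a translate of $\ell\sqrt m\cn(\ell x\,|\,m)$ with $\ell^2(2m-1)=R^2$. Its consecutive zeros are at distance $1$ only if $\ell=2K(m)$. By Lemma~\ref{lem:limit}(3), $\phi=\phi_{z_R}$. The amplitudes of $v^n$ therefore satisfy $\epsilon/\epsilon_n=(\phi^n,u)/(2\pi n)\to\sqrt{z_R}$. For large $n$ the corresponding pair $(f,\hat\mu)$ lies in the uniqueness ball from the proof of Theorem~\ref{thm:series}. As $\mu_n$ is strictly increasing, $v^n$ is the endpoint of $\Gamma_n$. This proves the claim for all large $n$.

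\emph{Step 3: continuation.} By Lemma~\ref{lem:shape}, the map $\mathcal F(v,d\kappa^2)$ has no zero on the relative boundary of $\Omega$. By Steps 1 and 2, its Brouwer degree on the slice $\kappa=R/\Lambda$ is $\pm1$. Under these two conditions, the Leray--Schauder continuation theorem \cite{LS} provides a connected subset of $\mathcal Z_n$ that meets both $\kappa=R/\Lambda$ and $\kappa=\kappa_0$. The set $\mathcal Z_n$ is compact and semianalytic, hence triangulable \cite{Loj}. Its components are therefore path connected, which gives the path in (1).

The set $\Gamma_n\cup\mathcal Z_n$ is closed among the nonzero solutions with $\delta\le d\kappa_0^2$. It is also open among them. This follows from the uniqueness in Lemma~\ref{lem:reduce}, from local uniqueness along $\Gamma_n$, and from $\mathcal Z_n\subset\Omega$. Hence $\mathcal C_n\subset\Gamma_n\cup\mathcal Z_n$. This proves the rest of (1), as well as (3). Statement (2) follows from \eqref{eq:shape}, since $y_i=\kappa(i-\Lambda/2)+O(\kappa)$.

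In case (E), $D_v\mathcal F$ is invertible on the compact set $\mathcal Z_n$. So $\mathcal Z_n$ is a finite union of disjoint analytic graphs over $[R/\Lambda,\kappa_0]$. By Step 2 there is exactly one, and (4) follows.
\end{proof}

\begin{remark}
Localization is measured in \cite{SX1,SX3} by the fraction of $|Q(0)|^2$ carried by a window of sites. By \eqref{eq:sech}, the window $|i-\Lambda/2|\le\ell$ carries a fraction at least $1-Ce^{-\kappa\ell}$. At $\kappa=\kappa_0$ this bound does not depend on the length of the chain.
\end{remark}

\subsection{Sharpness of the radius of convergence}

\begin{theorem}\label{thm:sharp}
For the on-site nonlinearity $\gamma_1=0$, in both cases (M) and (E), $\lim_{n\to\infty}r_n/\epsilon_n=1$. In particular, for the model of \cite{SX1} with generic boundary springs,
\[
\lim_{n\to\infty}nr_n^2=\frac{4\pi^2}{3}\,\frac{k_1k_2}{k_2-k_1}.
\]
\end{theorem}

The reason is that $\epsilon$ turns back along the branch. It comes close to $\epsilon_n$, but it is smaller again at depth $\kappa_0$. This rests on the following lemma, proved in \ref{app:sum}. By rescaling $q$ we may take $\gamma_0=1$.

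\begin{lemma}\label{lem:sum}
Let $(\gamma_0,\gamma_1)=(1,0)$. Let $P$ solve \eqref{eq:P} on the infinite chain $i\in\mathbb Z$ with $\delta=d\kappa^2$. Suppose that \eqref{eq:shape} holds with $y_i=\kappa i$, $\mathcal E=\kappa$ and a fixed constant $C$. Then, as $\kappa\to0$,
\[
\frac1{\pi a}\sum_{i\in\mathbb Z}v_i=1-c_*\kappa^2+O(\kappa^3),\qquad c_*=\frac13+\frac d{2(k_2-k_1)}-\frac d{48k_2}>0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In view of Theorem~\ref{thm:series}(1), suppose that $r_n\ge(1+2t)\epsilon_n$ along a subsequence, for some $t>0$. By \eqref{eq:split} and \eqref{eq:epsn},
\begin{equation}\label{eq:ratio}
\frac\epsilon{\epsilon_n}=\frac{\Lambda}{2\pi an}(v,u).
\end{equation}
We have $\|u\|_\infty\to1$, and $\kappa\sum_iS(y_i)\le2\pi n/\Lambda+C\kappa$ in both cases. So \eqref{eq:shape} gives $\epsilon/\epsilon_n\le(1+o(1))(1+C\mathcal E)$ on $\mathcal Z_n$. Choose $R$ and $\kappa_0$ so that this is below $1+t$ for large $n$. Take $\kappa_0$ also so small that the expression in Lemma~\ref{lem:sum} is at most $1-c_*\kappa_0^2/2$ at $\kappa=\kappa_0$.

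The sums of the series \eqref{eq:series} define an analytic curve $(v,\delta)(\epsilon)$ for $0<\epsilon<(1+2t)\epsilon_n$. By the identity theorem, it satisfies \eqref{eq:ratio}, and it solves \eqref{eq:reduced} for as long as it stays in the domain of $\mathcal F$. The curve follows $\Gamma_n$ and then enters $\mathcal Z_n$. It must leave $\mathcal Z_n$ before $\epsilon=(1+t)\epsilon_n$. Since $\mathcal Z_n\subset\Omega$, it can leave only at $\kappa=R/\Lambda$ or at $\kappa=\kappa_0$. The only point with $\kappa=R/\Lambda$ is the entry point, which has a smaller amplitude. So the curve reaches $\kappa=\kappa_0$ at some $\epsilon=\epsilon_n^*$.

Shift the indices of these states by $2\lfloor n/2\rfloor$ in case (M) and by $N$ in case (E). By \eqref{eq:high} the sums $\sum_ll^2|w_i^{[l]}|$ are bounded. Hence a subsequence converges in $\mathcal A$ at every site. In case (M) the limit solves \eqref{eq:P} on $\mathbb Z$. In case (E) we have $\beta_N\to0$ and the force is on-site, so the extension $P_i=P_{1-i}$ of the limit solves \eqref{eq:P} on $\mathbb Z$. Since $\mathcal E\to\kappa_0$, the limit satisfies the hypotheses of Lemma~\ref{lem:sum}, with a constant independent of $\kappa_0$.

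At every fixed shifted site, $u_i\to1$. Dominated convergence in \eqref{eq:ratio} gives
\[
\frac{\epsilon_n^*}{\epsilon_n}\to\frac1{\pi a}\sum_{i\in\mathbb Z}v_i\le1-\frac{c_*\kappa_0^2}2<1 .
\]
Theorem~\ref{thm:series} then gives $\delta(\epsilon_n^*)=O(n^{-2})$. This contradicts $\delta(\epsilon_n^*)=d\kappa_0^2$.
\end{proof}

\section{Conclusions and open problems}

The lowest optical mode of a long diatomic chain is joined by a path of periodic orbits to an exponentially localized state. This holds for both on-site and FPUT nonlinearity. The boundary springs decide whether the path ends in a middle-localized breather or in an edge state. The band edge is a regular point of the amplitude expansion. For the on-site model it is crossed at about $40\%$ of the radius of convergence.

Some questions remain open. When $\gamma_1\ne0$ we have proved only the lower bound on $r_n$. In case (M) we have not excluded folds in the frequency for $\kappa>R/\Lambda$. The depth $\kappa_0$ is independent of $n$, but it is small and not explicit, so possible interactions with linear edge states deeper in the gap are not described. Finally, we have not studied the stability of these states.

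\appendix

\section{The limit problem}
\label{app:limit}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $0<z<1$. We use the classical identities \cite[\S\S22.2, 22.11, 22.13]{DLMF}
\[
\cn''=(2m-1)\cn-2m\cn^3,\qquad \cn(t\,|\,m)=\frac{2\pi}{K\sqrt m}\sum_{j\ge0}\frac{\mathfrak q^{j+1/2}}{1+\mathfrak q^{2j+1}}\cos\frac{(2j+1)\pi t}{2K},
\]
together with $4K^2m=\pi^2\vartheta_2(0,\mathfrak q)^4$ and $4K^2(1-m)=\pi^2\vartheta_4(0,\mathfrak q)^4$. They give the two formulas in (3) and the equation $\phi_z''=\mu\phi_z-2\phi_z^3$. This proves (1) for $0<z<1$. Analytic continuation extends it to all $z$.

The integral formula for $K$ gives $0<dK/dm\le K/(2(1-m))$. Hence $d\mu/dm=8K[K+(2m-1)\,dK/dm]>0$. Also $dm/dz>0$ on $[0,1)$, and $m\to1$ as $z\to1$. Finally $\mu=0$ means $m=\frac12$, that is, $\mathfrak q=e^{-\pi}$ and $z=\sech^2(\pi/2)$. This proves (3).

For (2), write $f=f_z$ and $L=-\partial_x^2+\mu-24\pi^2zf^2$. Since $f(0)=0$ and $f\not\equiv0$, we have $f'(0)\ne0$. The part of $\psi$ that is odd about $\frac12$ is annihilated by $L$, so it is a multiple of $f'$. It vanishes at $0$, so it is zero.

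The pairs $(\psi,\dot\mu)$ with $\psi$ even and $L\psi+\dot\mu f=0$ form a two-dimensional space, parametrized by $\psi(\frac12)$ and $\dot\mu$. Scaling in $x$ and differentiation in $z$ give two such pairs,
\[
\big(f+(x-\tfrac12)f',\ 2\mu\big)\qquad\text{and}\qquad\big(f+2z\partial_zf,\ 2z\mu'\big).
\]
The first function equals $-f'(0)/2\ne0$ at $x=0$. The second vanishes at $x=0$, and its integral against $\sin\pi x$ is $\frac12$. So the two pairs form a basis. No nonzero combination of them satisfies both $\psi(0)=0$ and $\int_0^1\psi\sin\pi x\,dx=0$.
\end{proof}

\section{A linear estimate}
\label{app:ode}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
The equation $Y''=(1-6S^2)Y$ has the decaying solution $Y_1=S'$, with $Y_1(0)=0$ and $Y_1'(0)=-1$. Let $Y_2$ be the solution with $Y_2(0)=1$ and $Y_2'(0)=0$. Their Wronskian is $1$. The potential tends to $1$ exponentially fast, so $e^{-y}Y_2$ and $e^{-y}Y_2'$ have a common nonzero limit.

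Write $\Psi=A_1(y)(Y_1,Y_1')+A_2(y)(Y_2,Y_2')$. Then $A_1(0)=-\Psi_2(0)$, $|A_1'|\le Ce^y|\mathbf r|$ and $|A_2'|\le Ce^{-y}|\mathbf r|$. Let $B$ denote the bracket in the statement. Integration from $0$ gives $|A_1(y)|\le CBe^{(1-\alpha)y}$. The first component at $y=T$ then gives $|A_2(T)|\le CBe^{-(1+\alpha)T}$. Integration back from $T$ gives $|A_2(y)|\le CBe^{-(1+\alpha)y}$, and the estimate follows.
\end{proof}

\section{The sum of the first harmonic of a small breather}
\label{app:sum}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
We write $\mathcal O_j$ for any sequence bounded by $C\kappa^je^{-|y_i|/2}$. Thus $v=\mathcal O_1$, $J=\mathcal O_2$ and $w=\mathcal O_3$.

\emph{Step 1: the quintic term.} We have $(H-16k_2+9\delta)w^{[3]}=\frac14v^3+\mathcal O_5$ and $H(v^3)=\mathcal O_4$. By \eqref{eq:theta}, the operator on the left has a bounded inverse in the norm with weight $e^{-|y_i|/2}$. Hence $w^{[3]}=-v^3/(64k_2)+\mathcal O_4$. Since $\Pi_1P^3=\frac34v^3+\frac34v^2w^{[3]}+\mathcal O_7$, we get
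\[
F:=Hv=\Phi(v)-\frac{3}{256k_2}v^5+\mathcal O_6,\qquad \Phi(v)=-\delta v+\tfrac34v^3 .
\]

\emph{Step 2: an equation on each sublattice.} Apply Taylor's formula to $\Phi$ in \eqref{eq:H}. Use $H(v^5)=\mathcal O_6$, $J_{i-1}=J_i+\mathcal O_3$ and $1/\beta_{i-1}+1/\beta_i=2/d$. This gives
\[
HF=\Phi'(v)\Phi(v)-\frac1d\Phi''(v)J^2+\mathcal O_6=d^2a\kappa^5\big[(1-6S^2)S''-12SS'^2\big]+\mathcal O_6=d^2a\kappa^5S''''+\mathcal O_6 .
\]
On the infinite chain, direct multiplication gives
\[
\big([H^2+2(k_2-k_1)H]v\big)_i=-k_1k_2(v_{i+2}-2v_i+v_{i-2}).
\]
Put $\varphi=v/(a\kappa)$ and $(\mathcal D\varphi)_i=(\varphi_{i+2}-2\varphi_i+\varphi_{i-2})/(2\kappa)^2$. Dividing by $2(k_2-k_1)da\kappa^3$, we obtain
\begin{equation}\label{eq:sub}
-\mathcal D\varphi+\varphi-2\varphi^3=\kappa^2\Big[\frac d{2(k_2-k_1)}S''''-\frac d{12k_2}S^5\Big]+\mathcal O_3 .
\end{equation}

\emph{Step 3: comparison with a translate of $S$.} Fix $i_0\in\{0,1\}$ and consider only the sites $i\equiv i_0\pmod2$. The flux bound in \eqref{eq:shape} gives $\varphi_{i_0+2}-\varphi_{i_0}=O(\kappa^2)$. Also
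\[
S(y_{i_0+2}-\xi)-S(y_{i_0}-\xi)=2\kappa\big(\xi+O(\kappa+|\xi|^3)\big).
\]
So there is $\xi=O(\kappa)$ such that $\psi=\varphi-S_\xi$ satisfies $\psi_{i_0+2}=\psi_{i_0}$, where $(S_\xi)_i=S(y_i-\xi)$. We have $\psi=\mathcal O_1$ and $\mathcal DS_\xi=S_\xi''+\frac{\kappa^2}3S_\xi''''+\mathcal O_4$. With $L_\kappa=-\mathcal D+1-6S_\xi^2$, equation \eqref{eq:sub} becomes
\begin{equation}\label{eq:psi}
L_\kappa\psi=\kappa^2U+6S_\xi\psi^2+2\psi^3+\mathcal O_3,\qquad U=\Big(\frac13+\frac d{2(k_2-k_1)}\Big)S''''-\frac d{12k_2}S^5 .
\end{equation}
In particular $L_\kappa\psi=O(\kappa^2)$.

Let $\Psi$ interpolate the values $(\psi_i,(\psi_{i+2}-\psi_i)/(2\kappa))$ linearly at the points $\kappa(i-i_0)$. Then $\Psi$ is bounded, $\Psi_2(0)=0$ and $\Psi_1(\pm\infty)=0$. It satisfies the system in Lemma~\ref{lem:ode} with $|\mathbf r|\le C\kappa^2+C\kappa\sup|\Psi|$. Taking $\alpha=0$ and $T\to\infty$ on both half-lines gives $\sup|\psi|\le C\kappa^2$. Hence $\psi^2=\mathcal O_3$, and \eqref{eq:psi} reduces to $L_\kappa\psi=\kappa^2U+\mathcal O_3$.

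\emph{Step 4: summation.} The function $\chi=1-2S^2$ satisfies $-\chi''+(1-6S^2)\chi=1$. So $\chi_\xi=1-2S_\xi^2$ satisfies $L_\kappa\chi_\xi=1+O(\kappa^2)$. Summation by parts over the sublattice gives
\[
2\kappa\sum\psi_i=2\kappa\sum(\chi_\xi L_\kappa\psi)_i+O(\kappa^3)=\kappa^2\int_{\mathbb R}\chi U\,dy+O(\kappa^3).
\]
We have $S''''=S-20S^3+24S^5$, and the integrals of $S,S^3,S^5,S^7$ are $\pi,\frac\pi2,\frac{3\pi}8,\frac{5\pi}{16}$. Therefore $\int\chi S''''=-\pi$ and $\int\chi S^5=-\pi/4$, so that $\int\chi U=-\pi c_*$. By Poisson summation, $2\kappa\sum(S_\xi)_i=\pi+O(\kappa^3)$. Each sublattice thus contributes $\frac{\pi a}2(1-c_*\kappa^2+O(\kappa^3))$ to $\sum v_i$. Finally, $c_*>0$ because $2(k_2-k_1)<48k_2$.
\end{proof}

\end{document}
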